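\documentclass[12pt,leqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\def\Aut{{\rm Aut}\,}
\def\pr{{\rm pr}}
\def\ov{\overline}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{Bireversible automata and a theorem of V.I. Trofimov}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

In 1984 Grigorchuk \cite{Gr} showed that a finite automaton can generate a group of intermediate growth. It is an open problem whether a \emph{bireversible} automaton can do so. The growth is known to be exponential if the group has an element of infinite order \cite{Kl}, \cite{FM}, and such an element exists if the group is infinite and the automaton is connected with a prime number of states \cite{GK}.

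\medskip
By Glasner and Mozes \cite{GM}, a bireversible automaton defines a cocompact lattice $\Gamma<\Aut T_1\times\Aut T_2$, and the group it generates is $\pr_1(\Gamma(x))$, where $\Gamma(x)$ is the stabilizer of a vertex $x$ of $T_1$. This turns the problem into one about compactly generated, totally disconnected, locally compact (t.d.l.c.) groups. Trofimov \cite{Tr} proved that such a group has a compact open normal subgroup if its growth is polynomial. What is needed here is the same conclusion for subexponential growth, when the compact open subgroups are topologically finitely generated.

\medskip
We prove this under one structural hypothesis. We have not been able to remove it, so our solution of the problem is partial. Call a t.d.l.c.\ group $G$ \emph{locally irreducible} if every compact subgroup which has open normalizer and is commensurated by $G$ is finite or open. Call $G$ \emph{tame} if it has closed normal subgroups $\{e\}=V_0\le\dots\le V_k$ such that each $V_{i+1}/V_i$ is compact, discrete or abelian, and $G/V_k$ is locally irreducible.

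\begin{theorem}\label{thm:A}
Let $T_1,T_2$ be regular trees of degree at least $3$ and $\Gamma<\Aut T_1\times\Aut T_2$ a cocompact lattice such that the groups $G_i=\ov{\pr_i(\Gamma)}$ are non-discrete. Assume that $G_2$ is locally irreducible or, more generally, that $G_2/(\Gamma\cap G_2)$ is tame. Then $\pr_1(\Gamma(x))$ has exponential growth for every vertex $x$ of $T_1$.
\end{theorem}

No assumption is made on the number of states or on the orders of elements. The theorem is deduced from the following extension of Trofimov's result.

\begin{theorem}\label{thm:B}
Let $G$ be a tame t.d.l.c.\ group with a compact symmetric generating set $S\ni e$ and a topologically finitely generated compact open subgroup $U$. Then either $G$ has a compact open normal subgroup, or
$$\max_{g\in S^n}\,[U:U\cap gUg^{-1}]$$
grows exponentially with $n$. In the second case $G$ has exponential growth.
\end{theorem}

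The main difficulty is the case where $U$ is pro-$p$. There we prove a gap theorem (Theorem \ref{thm:gap}): if the nilpotency class of $U$ on the ball of radius $n$ grows superlinearly, then it grows exponentially. A positive answer to the next question would solve the problem for all bireversible automata.

\begin{question}
Does Theorem \ref{thm:B} hold without the assumption that $G$ is tame?
\end{question}

\begin{example}\rm
A group with a just infinite compact open subgroup is locally irreducible, and so is every compactly generated, abstractly simple t.d.l.c.\ group \cite{CRW}. Solvable t.d.l.c.\ groups are tame. Cornulier \cite{Co} constructed abelian-by-discrete groups of intermediate growth without compact open normal subgroups. They are tame, so the finite generation of $U$ cannot be omitted from Theorem \ref{thm:B}.
\end{example}

\section{A separation criterion for pro-$p$ groups}

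For a profinite group $H$ we write $H'$, $H^{(t)}$ and $\gamma_k(H)$ for the closed terms of the derived and lower central series. Logarithms are to base $2$. The following statement is a quantitative relative of P.M. Neumann's separation lemma \cite{Ne}. The maximization in its proof is in the spirit of \cite{CD}.

\begin{proposition}\label{prop:sep}
Let $H$ be a pro-$p$ group, $N\lhd H$ a closed subgroup, $Y\lhd N$ an open subgroup of $N$, and $b\ge1$ an integer. Assume that $[N:Y]\le 2^b$ and that $Y$ has at most $2^b$ conjugates in $H$. Then there is $h\in H$ with
$$[N,\gamma_k(H)]\le YY^h,\qquad k=8b^5.$$
\end{proposition}

\begin{proof}
Let $Y_1,Y_2,\dots$ be independent, uniformly distributed conjugates of $Y$. For a conjugate $Q$ of $Y$ and $Q\le W\lhd N$ put
$$\varphi_Q(W)=\Pr[\,W\le QY_1\,]+\frac{\log[W:Q]}{2b}.$$
Call $(Q,W)$ optimal if $W$ maximizes $\varphi_Q$. The set of optimal pairs is $H$-invariant and has at most $2^{b+b^2}$ elements. Since $\varphi_Q(Q)=1$, an optimal pair satisfies $\Pr[W\le QY_1]\ge1/2$.

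Fix an optimal pair. Let $W_j$ be the intersection of $N$ with those groups $QY_i$, $i\le j$, which contain $W$. Thus $W_j$ is normal in $N$ and contains both $W$ and $Y_1\cap\dots\cap Y_j$. If $W_j\ne W$, the inequality $\varphi_Q(W_j)\le\varphi_Q(W)$ shows that, given $Y_1,\dots,Y_j$, we have $W_{j+1}\neq W_j$ with probability at least $1/(2b)$. The sequence $(W_j)$ drops at most $b$ times. Considering $b$ consecutive blocks of $8b^3$ steps, we get
$$\Pr[\,W_{8b^4}\ne W\,]\le b\,e^{-4b^2}<2^{-b-b^2}.$$

Hence, for some choice of the $Y_i$, the group $Y_1\cap\dots\cap Y_{8b^4}$ lies in $W$ for every optimal pair. The intersection $A$ of all these $W$ is therefore normal in $H$ and of index at most $2^k$ in $N$. As $H$ is pro-$p$, it follows that $[N,\gamma_k(H)]\le A$. Finally, if $(Y,W)$ is optimal, then $A\le W\le YY^h$ for some $h$.
\end{proof}

\begin{corollary}\label{cor:sep}
Let $F\lhd J$ be open subgroups of a pro-$p$ group $H$, and $N=H^{(t)}$. Assume that there is an integer $b\ge1$ with
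$$[N:N\cap J]\cdot\log[H:F]\le b\qquad\text{and}\qquad 8b^5\le2^t.$$
Then $N'\le YY^h$ for some $h\in H$ and some closed $Y\lhd N$ contained in $F$.
\end{corollary}

\begin{proof}
Let $Y$ be the intersection of the $N$-conjugates of $F\cap N$. There are at most $[N:N\cap J]$ of them, so $[N:Y]\le2^b$. Since $J$ normalizes $Y$, the latter has at most $[H:F]\le 2^b$ conjugates in $H$. It remains to note that $N\le\gamma_{2^t}(H)$.
\end{proof}

\section{Groups acting on graphs}

Throughout, $G$ is a compactly generated t.d.l.c.\ group whose compact open subgroups are topologically finitely generated. Given such a subgroup $U$, the group $G$ acts vertex-transitively on a connected locally finite graph $X$ in which $U$ is the stabilizer of a vertex $o$. We write $B(x,n)$ for the ball of radius $n$ about $x$, $G(x)$ for the stabilizer of $x$, and $G_n(x)$ for the pointwise stabilizer of $B(x,n)$. Modulo the kernel of the action, all composition factors of $U$ are sections of one finite symmetric group. Put
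$$s(n)=\max\big\{\log\,[G(x):G(x)\cap G(y)]\;:\;d(x,y)\le n\big\}.$$
This function is subadditive, and $2^{s(n)}\le|B(o,n)|$. We call $G$ \emph{slow} if $s(n)=o(n)$. This property does not depend on $U$ or $X$, and it passes to quotients. Theorem \ref{thm:B} says that a slow tame group has a compact open normal subgroup.

\medskip
A finitely generated profinite group has arbitrarily small open characteristic subgroups. So if $G$ has one compact open normal subgroup, it has arbitrarily small ones. Let ${\rm Res}(G)$ be the intersection of all open normal subgroups of $G$, and let $QZ(G)$ be the subgroup of elements with open centralizer. We recall three results.

\begin{theorem}\label{thm:known}\
\begin{itemize}
\item[(1)] {\rm \cite[Cor.~4.1]{CM}} The group $G/{\rm Res}(G)$ has a compact open normal subgroup.
\item[(2)] {\rm \cite{Pa}} A finitely generated subgroup of ${\rm GL}_k(\mathbb Q_p)$ is bounded if all eigenvalues of all its elements have absolute value $1$.
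\item[(3)] {\rm \cite{BCP}} For every $D$ there is $C$ such that a primitive group of degree $n$ whose composition factors have order at most $D$ has order at most $n^C$.
\end{itemize}
\end{theorem}

We first dispose of the extensions allowed in the definition of tameness. Case (1) below is the argument of Gl\"ockner and Willis \cite{GW}.

\begin{proposition}\label{prop:ext}
A slow group $G$ has a compact open normal subgroup in each of the following cases:
\begin{itemize}
\item[(1)] $G$ has an open abelian subgroup;
\item[(2)] $G/V$ has a compact open normal subgroup for some discrete $V\lhd G$;
\item[(3)] $G/V$ has a compact open normal subgroup for some closed abelian $V\lhd G$.
\end{itemize}
\end{proposition}

\begin{proof}
(1) After dividing by the kernel of the action on $X$, the group $G$ has an open subgroup $\prod_p\mathbb Z_p^{k_p}$ involving finitely many primes. Conjugation gives a homomorphism $G\to\prod_p{\rm GL}_{k_p}(\mathbb Q_p)$, and slowness forces all eigenvalues to have absolute value $1$. By Theorem \ref{thm:known}(2), a finite topological generating set of $G$ preserves a lattice in $\prod_p\mathbb Q_p^{k_p}$. A sufficiently small multiple of this lattice is a compact open normal subgroup of $G$.

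(2) Take $U$ with $U\cap V=\{e\}$, and an open subgroup $U_0\le U$ with $gU_0g^{-1}\le U$ for all $g$ in a compact symmetric generating set. A compact open normal subgroup of $G/V$ contained in the image of $U_0$ lifts to a subgroup of $U_0$ which is normal in $G$.

(3) We have ${\rm Res}(G)\le V$, so by Theorem \ref{thm:known}(1) we may assume $V={\rm Res}(G)$. Write $V$ additively and put
$$V(x)=V\cap G(x),\qquad W_n=\sum_{x\in B(o,n)}V(x).$$
By (2), the quotient $G/\bigcup_nW_n$ has arbitrarily small compact open normal subgroups. Hence $V=\bigcup_n W_n$.

Choose an open normal subgroup $L$ of $G$ with $V\le L\le UV$ which acts trivially on the finite group $W_1/W_0$. It preserves each $V(x)$. Let $I$ be the augmentation ideal of $\mathbb Z[L]$. Then $IV(y)\subset V(x)$ for adjacent $x,y$. So for $x\in B(o,n)$ the ideal $I$ acts nilpotently on $(V(x)+W_0)/W_0$, a group of order at most $2^{s(n)}$. Therefore
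\begin{equation}\label{eq:nil}
I^kW_n\subset W_0\qquad\text{whenever }k\ge s(n).
\end{equation}

In $G/\ov{IV}$ the image of $V$ is central in the image of $L=(U\cap L)V$. The closed derived subgroup of the image of $L$ is thus compact and normal. By (1), $G/\ov{IV}$ has a compact open normal subgroup, and so $\ov{IV}=V$.

Consequently $W_1\subset W_0+IW_c$ for some $c$. Translating this inclusion and using induction on $n$, we get $W_n\subset W_0+IW_{n+c}$ for all $n$. Hence $W_1\subset W_0+I^kW_{1+ck}$ for all $k$. For large $k$, (\ref{eq:nil}) gives $W_1=W_0$. Then $V=W_0$ is compact, and so is $L$.
\end{proof}

We now come to the main case. Until the end of the proof of Theorem \ref{thm:gap} we assume:

\medskip
\begin{itemize}
\item[$(*)$] $G$ is locally irreducible, has no compact open normal subgroup, and $QZ(G)=\{e\}$. The group $U$ is pro-$p$ and lies in every non-trivial closed normal subgroup of $G$.
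\end{itemize}

\medskip\noindent
In particular $G$ acts faithfully on $X$. Moreover $G_{n+1}(o)\ne G_n(o)$, since otherwise $G_n(o)$ would be normal in $G$. Thus $[U:G_n(o)]\ge2^n$.

\begin{theorem}\label{thm:gap}
Assume $(*)$. Then $G$ is not slow. Moreover, let $\kappa(n)$ be the nilpotency class of $U/G_n(o)$. If $\kappa(n)/n\to\infty$, then $\kappa(n)$ grows exponentially.
\end{theorem}

\noindent
{\bf Notation:} The \emph{depth} of a non-trivial subgroup $Z\le U$ is the largest $n$ with $Z\le G_n(o)$. There are then $z\in Z$ and $w\in B(o,n)$ with $z\in G(w)\setminus G_1(w)$. For $Z\lhd U$ and $x=go$ we put $Z[x]=gZg^{-1}$, a normal subgroup of $G(x)$ which depends only on $x$.

Let $\beta(r)$ be the logarithm of the index of the center in $U/G_r(o)$, with $\beta(r)=0$ for $r\le0$. It is non-decreasing, and it is unbounded because $U$ has trivial center. Let $\rho(L)$ be the least $r$ with $\beta(r)>L$. Constants depend only on $G$ and $X$.

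\begin{lemma}\label{lem:width}
There are a compact set $\Sigma\subset G$, integers $d,m$ and an open subgroup $E\le U$ with the following property. For every $z\in U\setminus G_1(o)$, the set of products of $m$ elements of the form $\sigma z^\epsilon\sigma^{-1}$, with $\sigma\in\Sigma$ and $\epsilon\in\{0,\pm1\}$, contains $E$ and contains $d$ topological generators of $U$.
\end{lemma}

\begin{proof}
By $(*)$, the abstract normal closure of $z$ meets every coset in $U$ of the open Frattini subgroup $\Phi(U)$. So it contains topological generators $y_1,\dots,y_d$ of $U$, where $d=\dim U/\Phi(U)$. The same products of conjugates give generators when $z$ is replaced by a nearby element. As $U\setminus G_1(o)$ is compact, this proves the assertion on generators.

Every element of $U'$ has the form $[u_1,y_1]\cdots[u_d,y_d]$ with $u_i\in U$ \cite[proof of Prop.~1.19]{DDMS}. It therefore suffices to show that a finite product of conjugates of $U'$ contains an open subgroup. As in \cite{CRW}, we consider finite joins of conjugates. For a finite set $A$ of vertices put
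$$J_A=\bigcap_{x\in A}G(x),\qquad N_A=\prod_{x\in A}(U'[x]\cap J_A)\lhd J_A.$$
If $A\subset B$, then $N_B$ contains a subgroup of finite index in $N_A$. If $o\in A$, then $N_A$ has finite index in $N_AU'$. Choose $A\ni o$ so that the $\mathbb Z_p$-rank of $N_AU'/U'$ is maximal. For every $g\in G$, the group $N_{A\cup gA}$ is then commensurate with $N_A$ and virtually contains $gN_Ag^{-1}$. Hence $N_A$ is commensurated. It is infinite, since $QZ(G)=\{e\}$ forces $U'$ to be infinite. By local irreducibility it is open, and we take $E=N_A$.
\end{proof}

\begin{lemma}\label{lem:breadth}
There is an integer $c_1\ge 1$ with the following property. Let $z\in G(w)\setminus G_1(w)$, and let $A\le G(w)$ be a closed subgroup of index at most $2^L$ with $[z,a]\in G_r(w)$ for all $a\in A$. Then $\beta(r-c_1)\le c_1(L+1)$.
\end{lemma}

\begin{proof}
We may take $w=o$. The generators $y_1,\dots,y_d$ given by Lemma \ref{lem:width} involve at most $dm$ conjugators $\sigma$. Let $A_0$ be the intersection of $U$ with the corresponding groups $\sigma A\sigma^{-1}$. Then $\log[U:A_0]=O(L+1)$. An element $a\in A_0$ commutes with each $\sigma z^{\pm1}\sigma^{-1}$ modulo $G_r(\sigma o)$. Now $[y_i,a]$ is a product of conjugates of such commutators by elements of a fixed compact set, so it lies in $G_{r-O(1)}(o)$. Hence $A_0$ is central in $U$ modulo this subgroup.
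\end{proof}

\begin{lemma}\label{lem:linear}
If $G$ is slow, then $\beta(r)\ge r/4-O(1)$.
\end{lemma}

\begin{proof}
The preimage in $U$ of the center of $U/G_r(o)$ has depth $j\le\beta(r)$. It contains an element $z\in G(w)\setminus G_1(w)$ with $w\in B(o,j)$. Lemma \ref{lem:breadth} with $A=U\cap G(w)$ gives
$$\beta(r-j-c_1)\le c_1(s(j)+1).$$
As $G$ is slow, there is a constant $b_0$ such that, whenever $\beta(r)\ge b_0$, some $r'\ge r-2\beta(r)$ satisfies $\beta(r')\le\beta(r)/2$. Iterating, we find $r''\ge r-4\beta(r)$ with $\beta(r'')<b_0$. Since $\beta$ tends to infinity, $r''$ is bounded above.
\end{proof}

The next lemma says that a bounded number of conjugates of any normal subgroup of $U$, however deep, fill up an open subgroup of controlled index.

\begin{lemma}\label{lem:fill}
There is an integer $c_2\ge1$ with the following property. Let $Z\lhd U$ be closed, non-trivial and of depth $n$. Then there are $x_1,\dots,x_m\in B(o,n+c_2)$ such that, with
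$$J=U\cap G(x_1)\cap\dots\cap G(x_m),\qquad Z_i=Z[x_i]\cap J,$$
the normal subgroup $F=Z_1\cdots Z_m$ of $J$ satisfies $\log[U:F]\le c_2(s(n)+1)$.
\end{lemma}

\begin{proof}
By vertex-transitivity there are $v\in B(o,n)$ and $z\in Z[v]$ with $z\in U\setminus G_1(o)$. For every $u\in E$ fix an expression $u=z_1\cdots z_m$ with $z_i=\sigma_iz^{\epsilon_i}\sigma_i^{-1}$, as in Lemma \ref{lem:width}. Put
$$t_i=z_{i+1}\cdots z_m,\qquad x_i=t_i^{-1}\sigma_iv,\qquad a_i=t_i^{-1}t_{i-1}=t_i^{-1}z_it_i.$$
Thus $t_0=u$, $t_m=e$ and $a_i\in Z[x_i]$. Define $J$ and $F$ from these $x_i$, and call
$$(x_1,\dots,x_m;\ t_0J,\dots,t_{m-1}J)$$
the type of $u$.

The elements $t_i$ and $t_i^{-1}\sigma_i$ lie in a fixed compact set, hence in boundedly many left cosets of $U$. So $x_i$ lies in $B(o,n+O(1))$ and takes $O(2^{s(n)})$ values, and $\log[U:J]=O(s(n)+1)$. The number of types is therefore $2^{O(s(n)+1)}$.

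Let $u$ and $\tilde u$ have the same type, and put $j_i=t_i^{-1}\tilde t_i\in J$. Since $j_i$ normalizes $Z[x_i]$,
$$j_{i-1}=a_i^{-1}j_i\tilde a_i\in j_iZ[x_i].$$
So $j_i^{-1}j_{i-1}\in Z_i$, and $u^{-1}\tilde u=j_0\in F$. Thus the elements of a given type lie in one left coset of the corresponding compact group $F$. These cosets cover $E$, and comparing Haar measures shows that one of the groups $F$ has the required index.
\end{proof}

\medskip\noindent
{\bf Proof of Theorem \ref{thm:gap}.}
Suppose that $G$ is slow, or that $\kappa(n)/n\to\infty$. We show that $\kappa(n)$ grows exponentially. This proves both assertions: a $p$-group of permutations of $N$ points has class less than $N$, so $\kappa(n)\le2^{s(n)}$.

In the first case we use Lemma \ref{lem:linear}, and in the second the inequalities $\beta(n)\ge\kappa(n)-1$ and $s(n)\le ns(1)$. In both cases, for every constant $c$,
\begin{equation}\label{eq:small}
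\rho\big(c(s(n)+1)\big)=o(n).
\end{equation}

The group $U$ is not solvable. Otherwise it has a non-trivial closed abelian normal subgroup, and Lemma \ref{lem:fill} with Fitting's theorem gives an open nilpotent subgroup, whose center lies in $QZ(G)$. So $U^{(t)}$ has a finite depth $n_t$, and $n_t\to\infty$.

\medskip\noindent
{\bf Claim:} $n_{t+1}\le n_t+n_t^{1/3}$ for all large $t$.

\medskip
Apply Lemma \ref{lem:fill} to $Z=U^{(t)}$. Put
$$n=n_t,\qquad L=c_2(s(n)+1),\qquad r=\rho(c_1(2L+1))+c_1.$$
By (\ref{eq:small}) we have $mr\le n$ for large $t$. We show by induction that $\gamma_i(F)$ is non-trivial and has depth less than $ir$ for $i\le m+1$. For $i=1$ this holds because $\log [U:G_r(o)]\ge\beta(r)>L$.

Given the assertion for some $i\le m$, pick $z\in\gamma_i(F)$ and $w\in B(o,ir)$ with $z\in G(w)\setminus G_1(w)$. The group $A=F\cap G(w)$ has index at most $2^{L+s(n)}\le2^{2L}$ in $G(w)$. By Lemma \ref{lem:breadth} and the choice of $r$, some commutator $[z,a]$ with $a\in A$ moves a vertex of $B(w,r)$. This completes the induction.

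Now $\gamma_{m+1}(F)\le Z_1'\cdots Z_m'$ by Fitting's theorem. So some $Z'[x_i]$ moves a vertex of $B(o,(m+1)r)$, and
\begin{equation}\label{eq:step}
n_{t+1}\le n_t+c_2+(m+1)r.
\end{equation}

We use (\ref{eq:step}) twice. First, (\ref{eq:small}) gives $n_{t+1}=(1+o(1))n_t$, so $\log n_t=o(t)$. Since $U^{(t)}\le\gamma_{2^t}(U)$ acts non-trivially on $B(o,n_t+1)$, we have $\beta(n_t+1)\ge2^t-1$. Hence $\rho(\ell)\le\ell^{\,o(1)}$ as $\ell\to\infty$. As $L=O(n_t)$, it follows that $r\le n_t^{o(1)}$, and a second use of (\ref{eq:step}) proves the claim.

\medskip
Fix $j$ with $2^j\ge4m$. By the claim,
$$n_t=O(t^{3/2}),\qquad n_{t+j+1}-n_t=O(\sqrt t\,).$$
Put $N=U^{(t)}$, $P=N'$ and $n=n_{t+j+1}$, and apply Lemma \ref{lem:fill} anew, this time to $Z=P^{(j)}$. The group $N$ fixes $B(o,n_t)$ pointwise, and each $x_i$ is at distance $O(\sqrt t\,)$ from this ball. Hence
$$[N:N\cap J]\le2^{O(\sqrt t\,)},\qquad \log[U:F]=O(t^{3/2}).$$
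So Corollary \ref{cor:sep} applies when $t$ is large. Fix such a $t$. We obtain $P\le YY^h$ with $Y\lhd N$, $Y\le F$ and $h\in U$.

For a closed pro-$p$ subgroup $H<G$ let $\kappa_R(H)$ be the largest nilpotency class of a permutation group induced by $H$ on an orbit $Hx$ with $x\in B(o,R)$. It is monotone in $H$ and in $R$, and
\begin{gather*}
\kappa_R(gHg^{-1})\le\kappa_{R+d(o,go)}(H),\qquad \kappa_R(H^{(j)})\le2^{-j}\kappa_R(H),\\
\kappa_R(H_1H_2)\le\kappa_R(H_1)+\kappa_R(H_2)\quad\text{if $H_1,H_2$ normalize each other.}
\end{gather*}
The last inequality is Fitting's theorem, since the $H_i$-orbits within an orbit of $H_1H_2$ are permuted transitively. Therefore, for every $R$,
$$\kappa_R(P)\le2\kappa_R(Y)\le2\kappa_R(F)\le2m\,\kappa_{R+n+c_2}(Z)\le\tfrac12\,\kappa_{R+n+c_2}(P).$$
Since $P\ne\{e\}$, the sequence $\kappa_R(P)$ grows exponentially in $R$. So does $\kappa(R)=\kappa_R(U)$.
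\qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:B}.}
By Proposition \ref{prop:ext} and induction on the length of the series $(V_i)$, it suffices to show that a slow, locally irreducible group $G$ has a compact open normal subgroup. Suppose that it has none. Then the kernel of the action on $X$ is finite, so $U$ has finitely many types of composition factors.

The group $K=U\cap\ov{QZ(G)}$ is finite or open. Suppose it is open. Being finitely generated, it has finitely many maximal open normal subgroups. Choose a finite subset of $K\cap QZ(G)$ contained in none of them. Its $K$-conjugates form a finite set which generates $K$ topologically. So the center of $K$ is open, and Proposition \ref{prop:ext}(1) gives a contradiction.

Thus $QZ(G)$ is discrete. The quotient $G/QZ(G)$ is slow and locally irreducible, and has trivial quasi-center. By Proposition \ref{prop:ext}(2) we may assume $QZ(G)=\{e\}$.

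Every non-trivial closed normal subgroup $N$ is now non-discrete, hence open. It meets the compact set $U\setminus G_1(o)$, for otherwise $N\cap G(x)$ would not depend on $x$ and would be a compact open normal subgroup. By compactness the intersection $M$ of all these $N$ is non-trivial, hence open (cf.\ \cite{CM}).

The largest normal pro-$p$ subgroup $O_p(U)$ is commensurated by $G$, so it is trivial or open. If it is open for some $p$, we replace $U$ by $O_p(U)\cap M$. Then $(*)$ holds, and Theorem \ref{thm:gap} gives a contradiction.

\medskip
There remains the case where $O_p(U)=\{e\}$ for all $p$. Here we use subnormality, as in the Thompson--Wielandt theorem. Let $\mathcal F$ be the class of finite groups which are direct products of a nilpotent group and non-abelian simple groups. It is closed under quotients, subdirect products, normal subgroups and normal products. The group $U$ has no non-trivial closed normal pro-$\mathcal F$ subgroup: its pronilpotent part would be trivial, and a non-abelian simple factor would have open normalizer and so lie in $QZ(G)$. By compactness there is $r\ge2$ such that the largest normal $\mathcal F$-subgroup of $U/G_r(o)$ fixes $B(o,2)$. The same then holds for every subnormal $\mathcal F$-subgroup.

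Let $Z\lhd U$ be closed of depth $n\ge1$. Choose a geodesic $o=w_0,\dots,w_{n-1}=w$ with $Z\not\le G_2(w)$. Then
$$Z\lhd G_n(w_0)\lhd G_{n-1}(w_1)\lhd\dots\lhd G_1(w)\lhd G(w).$$
So the group induced by $Z$ on $B(w,r)$ is not in $\mathcal F$. Hence the $\mathcal F$-residual of $Z$ is non-trivial, of depth at most $n+r$. Iterating, we find for every $t$ an orbit of $G_1(o)$ in a ball of radius $O(t)$ on which the $t$-fold iterated $\mathcal F$-residual of $G_1(o)$ acts non-trivially.

On the other hand, consider a transitive group of degree $q$ with composition factors of bounded order. Its iterated $\mathcal F$-residuals become trivial after $O(\log q)$ steps. For primitive groups this follows from Theorem \ref{thm:known}(3). In general it follows by induction, since the kernel of the action on a system of minimal blocks is a subdirect product of normal subgroups of a primitive group. The orbits found above therefore have size exponential in $t$. This contradicts slowness.
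\qed

\medskip\noindent
{\bf Proof of Theorem \ref{thm:A}.}
The group $N=\Gamma\cap G_2$ is discrete and normal in $G_2$. Put $G=G_2/N$. If $G_2$ is locally irreducible, then so is $G$.The stabilizer in $\Gamma$ of a vertex of $T_2$ acts properly and cocompactly on $T_1$, so it is finitely generated. It projects densely into the corresponding vertex stabilizer of $G_2$. Hence the compact open subgroups of $G$ are topologically finitely generated. Moreover $\pr_1(\Gamma(x))\cong\Gamma(x)/N$ maps with finite kernel onto a cocompact lattice of $G$, so it has the same growth type as $G$.

By Theorem \ref{thm:B} it remains to exclude a compact open normal subgroup $C$ of $G$. We argue as in \cite[Prop.~2.2]{BM}. If $C$ exists, then $(\Gamma/N)\cap(G_1\times C)$ projects onto a discrete cocompact normal subgroup $\Delta$ of $G_1$. Being finitely generated, $\Delta$ has open centralizer in $G_1$. This centralizer is trivial, because $\Delta$ acts cocompactly on $T_1$. So $G_1$ is discrete, contrary to the hypothesis.
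\qed

\end{document}
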